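\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\su}{\mathsf{SU}}
\newcommand{\md}{\mathsf{MOD}}
\newcommand{\csu}{\Cs\circ\su}
\newcommand{\csm}{(\Cs\circ\su)\circ\md}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\suf}{suf}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
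\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Covering and separation with modular predicates: a proof by pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place, Ramanathan and Weil proved that, for every positive variety of languages $\Cs$, covering and separation for the class $\csm$ reduce to the same problems for $\csu$. For the usual fragments of first-order logic with successor, this means that the two problems stay decidable when modular predicates are added.

We give a short, self-contained proof. The reduction labels each letter with its position modulo a computable integer, and it is shown to be correct by pumping the first loop in each block of a word. The argument only requires $\Cs$ to be closed under inverse length increasing morphisms. It also yields a reduction to $\Cs$ itself, which previously needed a second transfer theorem.
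\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Context.}
The separation problem for a class of languages $\Cs$ asks whether some language of $\Cs$ contains one given regular language and avoids another. The covering problem~\cite{PZ18} extends this question to several input languages. When $\Cs$ is defined by a fragment of first-order logic, one would like algorithms for these problems to survive the addition of new predicates to the fragment.

Two families of predicates are classical. The local predicates, such as successor, give access to neighbouring positions. The modular predicates~\cite{BCST92} give access to positions modulo an integer. For the usual fragments, adding them amounts to the operations $\Cs\mapsto\csu$ and $\Cs\mapsto\Cs\circ\md$ on classes of languages~\cite{Str85,CPS06,PZ17,PRW19}, which we recall in Section~\ref{sec:enrich}.

\para{State of the art.}
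For local predicates, the delay theorem of Straubing~\cite{Str85} was extended to pointlike sets by Steinberg~\cite{Ste01}. Place and Zeitoun~\cite{PZ17} then reduced covering and separation for $\csu$ to the same problems for $\Cs$, for every positive variety $\Cs$. For modular predicates, Dartois and Paperman~\cite{DP14} obtained transfer results for the membership problem by algebraic means, and separation has been solved directly for some low levels of the quantifier alternation hierarchy~\cite{Zet18,PZ19}.

The generic result on covering and separation is due to Place, Ramanathan and Weil~\cite[Theorem~5.1]{PRW19}: if $\Cs$ is a positive variety, both problems for $\csm$ reduce to the same problems for $\csu$. Theirs is the only proof that we know of, and it has three parts. The first establishes closure properties of enriched classes (their Sections~4.1 and~4.2). The second, which is the most technical, identifies $\csm$ with the \emph{block abstraction} of $\csu$, a class obtained by reading blocks of letters as single letters (their Section~6). The third is a transfer theorem for block abstraction, based on \emph{stably-formed words} (their Section~7).

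\para{Contribution.}
We prove this theorem directly from the definitions. Suppose that the input languages are recognized by a monoid $M$ and let $s=|M|!$. We show that a separator never needs a modulus other than $s$. The proof has three short steps.
\begin{enumerate}
\item Cut a word into blocks of length $n$, and call \emph{$n$-tail} the last complete block together with what follows it. For a suitable $n$, all the local and modular information that a given separator uses about a prefix can be read from its $n$-tail (Lemma~\ref{lem:unfold}).
\item Every block of length $s$ contains a loop in $M$. Pumping the first one stretches the block to length $n$. The resulting map $f$ preserves the input languages and satisfies
\[
\tail_n\circ f=f\circ\tail_s
\]
(Proposition~\ref{prop:pump}). Hence the inverse image of the separator under $f$ is a separator which only uses $s$-tails.
\item Once letters are labeled with their positions modulo $s$, the $s$-tail is local information (Lemma~\ref{lem:fold}).
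\end{enumerate}
Block abstraction, stably-formed words and the closure properties of enriched classes are not needed. Nor do we use unions, intersections, quotients or erasing morphisms in $\Cs$, so the theorem is obtained under a weaker hypothesis.

Several ingredients are borrowed. Replacing blocks by longer ones with the same image in $M$ is the idea of~\cite[Proposition~7.5]{PRW19}. Labeling the input with positions modulo a computable integer is the reduction used for membership in~\cite{DP14}. Inserting loops at places that can be recognized locally is the mechanism of the delay theorems~\cite{Str85,Ste01,PZ17}, and our local maps are special sequential functions, whose link with wreath products is classical~\cite{Eil76}. What we add is the description by tails, together with a way of stretching blocks that works letter by letter and commutes with tails.

\para{Plan of the paper.}
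Sections~\ref{sec:prelims} and~\ref{sec:enrich} contain the definitions, and Section~\ref{sec:main} states the theorem. Steps~(1) and~(3) are carried out in Section~\ref{sec:tails}. Step~(2) and the end of the proof are in Section~\ref{sec:transfer}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Classes of languages}

Alphabets are finite and non-empty, and $\varepsilon$ is the empty word. We write $\suf_k(w)$ for the suffix of $w$ of length $\min(k,|w|)$. We say that $X(w)$ \emph{determines} $Y(w)$ if $X(w)=X(w')$ implies $Y(w)=Y(w')$. Multiples of an integer are always understood to be positive.

A \emph{class of languages} $\Cs$ assigns to each alphabet $A$ a set $\Cs(A)$ of regular languages over $A$. A morphism $\eta\colon A^*\to M$ into a finite monoid \emph{recognizes} $L$ if $L=\eta\inv(\eta(L))$. From finitely many regular languages one can compute a morphism recognizing all of them, for instance the product of their syntactic morphisms.

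\subsection{Closure properties}

A morphism $\alpha\colon A^*\to B^*$ is \emph{length increasing} if it maps no letter to $\varepsilon$. We call $\Cs$ \emph{li-closed} if $\alpha\inv(L)\in\Cs(A)$ for all such $\alpha$ and all $L\in\Cs(B)$. A \emph{positive variety} is a class which contains $\emptyset$ and $A^*$ for each $A$ and is closed under union, intersection, quotients and inverse images by arbitrary morphisms. In particular, positive varieties are li-closed.

\subsection{Decision problems}

Let $L_1$ be a language and $\Lb_2$ a finite multiset of languages. A finite set of languages $\Kb$ is a \emph{separating cover} for $(L_1,\Lb_2)$ if its union contains $L_1$ and each $K\in\Kb$ is disjoint from some $L\in\Lb_2$. If there is one whose members all belong to $\Cs$, the pair is \emph{$\Cs$-coverable}. We say that $L_1$ is \emph{$\Cs$-separable} from $L_2$ if $(L_1,\{L_2\})$ has a separating cover consisting of a single language of $\Cs$. The \emph{covering} and \emph{separation problems} for $\Cs$ are to decide these properties for regular inputs.

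We apply maps to sets and multisets of languages elementwise.

\begin{fact}\label{fact:pull}
Let $h\colon A^*\to B^*$ be any map and $\Hb$ a finite set of languages over $B$. Then $\Hb$ is a separating cover for $(h(L_1),h(\Lb_2))$ if and only if $h\inv(\Hb)$ is one for $(L_1,\Lb_2)$.
\end{fact}

\begin{proof}
We have $h(L_1)\subseteq\bigcup_{H\in\Hb}H$ if and only if $L_1\subseteq\bigcup_{H\in\Hb}h\inv(H)$. Likewise, $H$ meets $h(L)$ if and only if $h\inv(H)$ meets $L$.
\end{proof}

\section{The enrichment operation}\label{sec:enrich}

The definitions in this section are those of~\cite{PZ17,PRW19}.

\subsection{Enrichment of a class of languages}

Let $\Pb$ be a finite partition of $A^*$, and write $[w]_\Pb$ for the member of $\Pb$ containing $w$. The \emph{tagging} $\tau_\Pb\colon A^*\to(\Pb\times A)^*$ labels each letter with the class of the prefix that precedes it:
\[
\tau_\Pb(\varepsilon)=\varepsilon,\qquad
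\tau_\Pb(wa)=\tau_\Pb(w)\,([w]_\Pb,a)\quad\text{for $w\in A^*$ and $a\in A$.}
\]
If all members of $\Pb$ belong to a class $\Ds$, we call $\Pb$ a \emph{$\Ds$-partition}. The class $\Cs\circ\Ds$ consists of the languages
\[
K=\bigcup_{P\in\Pb}\bigl(\tau_\Pb\inv(K_P)\cap P\bigr),
\]
where $\Pb$ is a $\Ds$-partition and each $K_P$ belongs to $\Cs(\Pb\times A)$. Thus a word $w\in P$ is in $K$ exactly when $\tau_\Pb(w)\in K_P$.

\subsection{Modulo languages and suffix languages}

The class $\md$ consists of the finite Boolean combinations of languages $\{w\in A^*\mid |w|\equiv i \pmod d\}$, and the class $\su$ of the finite Boolean combinations of languages $A^*u$ with $u\in A^*$.

\begin{fact}\label{fact:part}
For each $\md$-partition $\Pb$, there is $d\geq1$ such that $|w|\bmod d$ determines $[w]_\Pb$. For each $\su$-partition $\Ub$, there is $k\geq1$ such that $\suf_k(w)$ determines $[w]_\Ub$. Conversely, classifying words by $|w|\bmod d$ gives a $\md$-partition, and classifying them by $\suf_k(w)$ gives an $\su$-partition.
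\end{fact}

\begin{proof}
Take for $d$ a common multiple of the moduli used to define $\Pb$, and for $k$ a bound on the lengths of the words $u$ used to define $\Ub$. The converse is clear for $\md$. The classes for $\suf_k$ are the languages $A^*u$ with $|u|=k$, and $\{u\}=A^*u\setminus\bigcup_{a\in A}A^*au$ with $|u|<k$.
\end{proof}

We write $\Mb_d$ for the partition of $A^*$ by length modulo $d$, and $\tau_d$ for its tagging. Thus $\tau_d$ labels each letter with its position modulo $d$, counting from $0$.

\section{Main theorem}\label{sec:main}

For positive varieties, the following statement is~\cite[Theorem~5.1]{PRW19}.

\begin{theorem}\label{thm:main}
Let $\Cs$ be an li-closed class, for instance a positive variety. There is an effective reduction from covering for $\csm$ to covering for $\csu$, and likewise for separation.
\end{theorem}

In~\cite[Corollary~5.2]{PRW19}, the theorem is combined with that of~\cite{PZ17} to reach $\Cs$ itself. Here this is a by-product of the proof.

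\begin{corollary}\label{cor:main}
Let $\Cs$ be an li-closed class containing the empty language. Each instance of covering (resp.\ separation) for $\csm$ effectively reduces to finitely many instances of the same problem for $\Cs$.
\end{corollary}

We refer to~\cite[Section~5]{PRW19} for the applications to logic, which include the decidability of covering for $\mathsf{FO}(<,\mathbf{MOD})$ and $\mathsf{FO}^2(<,+1,\mathbf{MOD})$. The next two sections prove both statements. From now on, we fix an li-closed class $\Cs$ and an alphabet $A$.

\section{Tails and local maps}\label{sec:tails}

We first replace the two nested enrichments by a notion with a single parameter $n\geq1$.

\subsection{Definitions}

Each word $w\in A^*$ has a unique \emph{$n$-decomposition} $w=b_1\cdots b_m r$, where the \emph{blocks} $b_i$ have length $n$ and the \emph{remainder} $r$ has length less than $n$. The \emph{$n$-tail} of $w$ is
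\[
\tail_n(w)=\begin{cases} b_m r&\text{if $m\geq1$,}\\ r&\text{if $m=0$.}\end{cases}
\]
The set $T_n$ of all $n$-tails is the set of words of length less than $2n$.

\begin{fact}\label{fact:tail}
The following properties hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tail_n(w)$ determines the remainder of $w$, as well as $|w|\bmod n$ and $\suf_n(w)$.
\item $|w|\bmod n$ and $\suf_{2n}(w)$ together determine $\tail_n(w)$.
\item $\tail_n(wz)=\tail_n(\tail_n(w)\,z)$ for all $w,z\in A^*$.
\end{enumerate}
\end{fact}

\begin{proof}
Items (a) and (b) hold because $\tail_n(w)=\suf_{n+(|w|\bmod n)}(w)$, a word whose length is congruent to $|w|$ modulo $n$. Item (c) holds because a word with at least two blocks keeps its tail when its first block is deleted.
\end{proof}

A map $\theta\colon A^*\to B^*$ is \emph{$n$-local} if there is a \emph{rule} $g\colon T_n\times A\to B^+$ such that
\[
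\theta(\varepsilon)=\varepsilon,\qquad
\theta(wa)=\theta(w)\,g(\tail_n(w),a)\quad\text{for $w\in A^*$ and $a\in A$.}
\]
We let $\Cs_n(A)$ be the set of languages $K\subseteq A^*$ with the following property: for every $t\in T_n$, there are an alphabet $B$, an $n$-local map $\theta\colon A^*\to B^*$ and a language $G\in\Cs(B)$ such that
\[
w\in K\iff\theta(w)\in G\qquad\text{whenever $\tail_n(w)=t$.}
\]
We call $(\theta,G)$ a \emph{witness for $K$ at $t$}.

\subsection{From enrichment to tails}

\begin{lemma}\label{lem:unfold}
If $K\subseteq A^*$ belongs to $\csm$, there is $d\geq1$ such that $K\in\Cs_n(A)$ for every multiple $n$ of $d$.
\end{lemma}

\begin{proof}
Apply the definition of enrichment twice. We get a $\md$-partition $\Pb$ of $A^*$, an $\su$-partition $\Ub_P$ of $(\Pb\times A)^*$ for each $P\in\Pb$, and a language $G_{P,U}$ of $\Cs$ for each $U\in\Ub_P$, such that the maps $\theta_P=\tau_{\Ub_P}\circ\tau_\Pb$ satisfy
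\[
w\in K\iff\theta_P(w)\in G_{P,U}\qquad\text{whenever $w\in P$ and $\tau_\Pb(w)\in U$.}
\]
Let $d$ be the product of the integers given by Fact~\ref{fact:part} for these finitely many partitions, and let $n$ be a multiple of $d$.

The tag that $\tau_\Pb$ gives to a letter depends only on its position modulo $n$. By Fact~\ref{fact:tail}(a), $\tail_n(w)$ therefore determines $[w]_\Pb$ and $\suf_n(\tau_\Pb(w))$, and hence $[\tau_\Pb(w)]_{\Ub_P}$ for every $P\in\Pb$. This has two consequences. First, each $\theta_P$ is $n$-local, since
\[
\theta_P(wa)=\theta_P(w)\,\bigl([\tau_\Pb(w)]_{\Ub_P},([w]_\Pb,a)\bigr).
\]
Second, all words $w$ with a given $n$-tail $t$ have the same classes $P=[w]_\Pb$ and $U=[\tau_\Pb(w)]_{\Ub_P}$. So $(\theta_P,G_{P,U})$ is a witness for $K$ at $t$.
\end{proof}

\subsection{From tails to enrichment}

The next lemma is the only place in the proof of Theorem~\ref{thm:main} where the hypothesis on $\Cs$ is used.

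\begin{lemma}\label{lem:fold}
If $K\in\Cs_n(A)$, then $K=\tau_n\inv(H)$ for some $H\in(\csu)(\Mb_n\times A)$.
\end{lemma}

\begin{proof}
Let $\Vb$ be the $\su$-partition of $(\Mb_n\times A)^*$ which classifies words by $\suf_{2n}$. The class $[\tau_n(w)]_\Vb$ determines $\suf_{2n}(w)$. It also determines $|w|\bmod n$, which is read from the last tag, or is $0$ if there is none. By Fact~\ref{fact:tail}(b), we may thus choose $t_V\in T_n$ for each $V\in\Vb$ so that
\[
\tail_n(w)=t_V\qquad\text{whenever $\tau_n(w)\in V$.}
\]

Fix $V\in\Vb$. Let $(\theta,G)$ be a witness for $K$ at $t_V$, and let $g$ be the rule of $\theta$. Define a length increasing morphism $\alpha$ on $(\Vb\times(\Mb_n\times A))^*$ by
\[
\alpha\bigl((W,(Q,a))\bigr)=g(t_W,a).
\]
In the word $\tau_\Vb(\tau_n(w))$, an occurrence of $a$ preceded in $w$ by the prefix $u$ becomes the letter $([\tau_n(u)]_\Vb,([u]_{\Mb_n},a))$, which $\alpha$ maps to $g(\tail_n(u),a)$. Hence $\alpha\circ\tau_\Vb\circ\tau_n=\theta$. The language $H_V=\alpha\inv(G)$ belongs to $\Cs$, and whenever $\tau_n(w)\in V$ we have
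\[
w\in K\iff\theta(w)\in G\iff\tau_\Vb(\tau_n(w))\in H_V.
\]
So we may take $H=\bigcup_{V\in\Vb}\bigl(\tau_\Vb\inv(H_V)\cap V\bigr)$.
\end{proof}

\section{Transfer theorem}\label{sec:transfer}

In this section, $\eta\colon A^*\to M$ is a morphism into a finite monoid and $s=|M|!$.

\subsection{The reduction}

\begin{theorem}\label{thm:transfer}
Let $L_1$ be a language and $\Lb_2$ a finite multiset of languages, and assume that $\eta$ recognizes each of them. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(L_1,\Lb_2)$ is $(\csm)$-coverable;
\item $(L_1,\Lb_2)$ is $\Cs_s$-coverable;
\item $(\tau_s(L_1),\tau_s(\Lb_2))$ is $(\csu)$-coverable.
\end{enumerate}
When $\Lb_2=\{L_2\}$, the corresponding three statements about separability are also equivalent.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, $\eta$ and $s$ can be computed from the input. So can an automaton for each $\tau_s(L)$: its states are the pairs in $M\times\mathbb{Z}/s\mathbb{Z}$, and it evaluates $\eta$ while checking the tags.

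Theorem~\ref{thm:transfer} rests on the following proposition, which does not involve $\Cs$ and is proved in Section~\ref{sec:pump}.

\begin{proposition}\label{prop:pump}
For every multiple $n$ of $s$, there is an $s$-local map $f\colon A^*\to A^*$ such that
\[
\eta\circ f=\eta\qquad\text{and}\qquad\tail_n\circ f=f\circ\tail_s.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
$(1)\Rightarrow(2)$. Let $\Kb$ be a separating cover for $(L_1,\Lb_2)$ with members in $\csm$. Since $\Kb$ is finite, Lemma~\ref{lem:unfold} gives a multiple $n$ of $s$ such that $\Kb\subseteq\Cs_n(A)$. Let $f$ be given by Proposition~\ref{prop:pump}. We have $f(L)\subseteq L$ for every $L$ recognized by $\eta$, so $\Kb$ is also a separating cover for $(f(L_1),f(\Lb_2))$. By Fact~\ref{fact:pull}, $f\inv(\Kb)$ is one for $(L_1,\Lb_2)$.

It remains to show that $f\inv(K)\in\Cs_s(A)$ for each $K\in\Kb$. Let $t\in T_s$. Every word with $s$-tail $t$ is mapped by $f$ to a word with $n$-tail $f(t)$. Hence, if $(\theta,G)$ is a witness for $K$ at $f(t)$, then $(\theta\circ f,G)$ is a witness for $f\inv(K)$ at $t$, provided that $\theta\circ f$ is $s$-local.

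To check this, let $g$ be the rule of $\theta$. Clearly $\theta(f(\varepsilon))=\varepsilon$. For $w\in A^*$ and $a\in A$, we have $f(wa)=f(w)\,c_1\cdots c_k$, where the non-empty word $c_1\cdots c_k$ is determined by $\tail_s(w)$ and $a$. By Fact~\ref{fact:tail}(c) and the equality $\tail_n(f(w))=f(\tail_s(w))$,
\[
\theta(f(wa))=\theta(f(w))\,\prod_{i=1}^{k}
g\Bigl(\tail_n\bigl(f(\tail_s(w))\,c_1\cdots c_{i-1}\bigr),\,c_i\Bigr).
\]
The product is a non-empty word determined by $\tail_s(w)$ and $a$, as required.

$(2)\Rightarrow(3)$. By Lemma~\ref{lem:fold}, a separating cover with members in $\Cs_s(A)$ has the form $\tau_s\inv(\Hb)$ for a finite set $\Hb$ of languages of $\csu$. Apply Fact~\ref{fact:pull}.

$(3)\Rightarrow(1)$. If $H$ belongs to $\csu$, then $\tau_s\inv(H)=\bigcup_{Q\in\Mb_s}(\tau_s\inv(H)\cap Q)$ belongs to $\csm$ by definition. Apply Fact~\ref{fact:pull} again.

Each of the three constructions replaces every member of a cover by a single language. They therefore prove the statement about separability as well.
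\end{proof}

\subsection{Proof of Proposition~\ref{prop:pump}}\label{sec:pump}

We first define a word $\widehat u$ for each $u\in A^*$ with $|u|\leq s$. If the prefixes of $u$, including $\varepsilon$ and $u$, have pairwise distinct images under $\eta$, we let $\widehat u=u$. Otherwise we write $u=xyz$, where $xy$ is the shortest prefix of $u$ having the same image as a strictly shorter prefix $x$. The proper prefixes of $xy$ have distinct images, so $x$ is unique and $1\leq|y|\leq|xy|\leq|M|$. In particular $|y|$ divides $s$, and hence $n-s$. We let
\[
\widehat u=xy\,y^{(n-s)/|y|}\,z.
\]
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item $\eta(\widehat u)=\eta(u)$. Indeed, $\eta(xy)=\eta(x)$ gives $\eta(xy^j)=\eta(x)$ for all $j$.
\item If $|u|<s$ then $|\widehat u|<n$, and if $|u|=s$ then $|\widehat u|=n$. Indeed, pumping adds exactly $n-s$ letters, and a word of length $s$ is always pumped since it has more than $|M|$ prefixes.
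\item If $|u|<s$ and $a\in A$, then $\widehat u$ is a proper prefix of $\widehat{ua}$. Indeed, $\widehat{ua}=\widehat u\,a$ unless the first repetition occurs at $ua=xy$, in which case $\widehat{ua}=\widehat u\,a\,y^{(n-s)/|y|}$.
\end{enumerate}
For a word $w$ with $s$-decomposition $b_1\cdots b_m r$, we now let
\[
f(w)=\widehat{b_1}\cdots\widehat{b_m}\,\widehat{r}.
\]
By (i), we have $\eta\circ f=\eta$. By (ii), the right-hand side above is the $n$-decomposition of $f(w)$. Hence $\tail_n(f(w))$ and $f(\tail_s(w))$ are both equal to $\widehat{b_m}\,\widehat r$ if $m\geq1$, and to $\widehat r$ if $m=0$.

Finally, $f(\varepsilon)=\widehat\varepsilon=\varepsilon$, and $f(wa)=\widehat{b_1}\cdots\widehat{b_m}\,\widehat{ra}$ whether or not $ra$ is a complete block. By (iii), $f(wa)$ is $f(w)$ followed by a non-empty word which depends only on $r$ and $a$. Since $\tail_s(w)$ determines $r$, the map $f$ is $s$-local. This completes the proof of Proposition~\ref{prop:pump}, and with it that of Theorem~\ref{thm:main}.\qed

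\begin{example}
Let $A=\{a,b\}$ and let $\eta$ count the letters $a$ modulo $2$, so that $s=2$. For $n=6$ we get $f(aa\cdot ba\cdot b)=a^6\cdot b^5a\cdot b^5$. The $6$-tail of this word is $b^5a\cdot b^5$, which is the image of the $2$-tail $ba\cdot b$.
\end{example}

\subsection{Proof of Corollary~\ref{cor:main}}

For $t\in T_s$, let $R_t$ be the regular language of words with $s$-tail $t$. Let $\lambda\colon A^*\to(T_s\times A)^*$ be the $s$-local map whose rule sends $(t,a)$ to the letter $(t,a)$. Every $s$-local map is $\lambda$ followed by a length increasing morphism. Since $\Cs$ is li-closed, the languages of $\Cs_s(A)$ are therefore exactly those of the form
\begin{equation}\label{eq:normal}
\bigcup_{t\in T_s}\bigl(\lambda\inv(G_t)\cap R_t\bigr)\qquad\text{with $G_t\in\Cs(T_s\times A)$.}
\end{equation}
We claim that condition (2) of Theorem~\ref{thm:transfer} holds if and only if each of the pairs
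\[
I_t=\bigl(\lambda(L_1\cap R_t),\ \{\lambda(L\cap R_t)\mid L\in\Lb_2\}\bigr),\qquad t\in T_s,
\]
is $\Cs$-coverable. These pairs consist of computable regular languages, because a finite automaton can keep track of $s$-tails by Fact~\ref{fact:tail}(c).

Given a separating cover for $(L_1,\Lb_2)$ by languages of the form~\eqref{eq:normal}, their components $G_t$ form a separating cover for $I_t$. Conversely, suppose that each $I_t$ has a separating cover $\Gb_t$ with members in $\Cs$. Then the languages $\lambda\inv(G)\cap R_t$, for $t\in T_s$ and $G\in\Gb_t$, form a separating cover for $(L_1,\Lb_2)$. They have the form~\eqref{eq:normal} since $\Cs$ contains the empty language. In the case of separation, each $\Gb_t$ is a singleton $\{G_t\}$, and the language~\eqref{eq:normal} is itself a separator.\qed

\section{Conclusion}

The transfer theorem for modular predicates follows from the pigeonhole principle and the identity $\tail_n\circ f=f\circ\tail_s$. The proof also shows that, for inputs recognized by a monoid $M$, the modulus $s=|M|!$ and suffixes of length $2s$ always suffice, whatever the li-closed class $\Cs$.

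The shorter argument produces larger instances: our alphabet has $s\,|A|$ letters, while that of~\cite{PRW19} has at most $|M|$. This does not affect the theorem, but the original reduction is preferable for complexity bounds. Finally, our map $f$ has to look back inside the current block in order to find a loop. The method therefore does not answer the question, raised in~\cite{PRW19}, of a transfer theorem for $\Cs\circ\md$ in the absence of local predicates.

\end{document}
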